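# Symmetrization of planar graphs and spectral extremal problems for cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a simple symmetrization increases the spectral radius of every planar graph with spectral radius at least 13, unless it leaves the graph unchanged. We deduce that the structure theorem of Fang, Lin and Shi for spectral extremal planar graphs holds for all forbidden families whose members are not contained in $K_{2,n-2}$ and have at most $n-\sqrt{8n}-110$ vertices. This bound is best possible up to the additive constant. For every $n\ge 80$, we also determine the extremal planar graph without two disjoint cycles of any prescribed lengths, and without one cycle of any prescribed length at least 5. The earlier results required $n>10^{16}$.

## 1. Introduction

Write $\rho(G)$ for the adjacency spectral radius of $G$, $|G|$ for its order, and $\vee$ for the join. A graph is *extremal* for a family $\mathcal F$ if it maximizes $\rho$ among the $n$-vertex planar graphs containing no member of $\mathcal F$.

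Throughout, $N=n-2$. For $1\le r\le p\le N$, let $H(p,r)$ be the $N$-vertex linear forest consisting of $P_p$, as many further copies of $P_r$ as possible, and one path on any remaining vertices.

### Previous results

With no forbidden subgraph, the extremal graph is $K_2\vee P_{n-2}$. Tait and Tobin [7] proved this for large $n$, and Liu, Ning and Wang [3] for all $n\ge9$. With forbidden subgraphs, the best results known to us are the following.

* **Structure.** Fang, Lin and Shi [1, Theorem 1.1] proved that the extremal graph for $F$ contains $K_{2,n-2}$ if $F\subseteq 2K_1\vee P_{n/2}$, $F\not\subseteq K_{2,n-2}$ and $n\ge\max\{2.16\cdot10^{17},2|F|\}$. Wang, Huang and Lin [8] proved this for connected extremal graphs and every planar $F\not\subseteq K_{2,n-2}$, when $n\ge\max\{2.67\cdot 9^{17},\frac{10}{9}|F|\}$.
* **Two cycles.** By [1, Theorem 1.2], the extremal graph for $2C_\ell$ is $K_2\vee H(2\ell-3,\ell-2)$ when $n\ge\max\{2.16\cdot10^{17},9\cdot2^{\ell-1}+3\}$.
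* **One cycle.** Following [1] and Xu, Lin and Fang [9], Zhang [10] determined the extremal graph for $C_\ell$ for all $5\le \ell\le n$ and $n\ge1.8\cdot10^{17}$.

### New results

**Theorem 1.** Let $\mathcal F$ be a nonempty family of graphs, none of which is a subgraph of $K_{2,n-2}$. Suppose that
$$|F|\le n-\sqrt{8n}-110\qquad\text{for all }F\in\mathcal F .$$
Then every extremal graph for $\mathcal F$ contains $K_{2,n-2}$. More precisely, it is $2K_1\vee C_{n-2}$, or it is $K_2\vee L$ or $2K_1\vee L$ for a linear forest $L$.

For every $n\ge80$, the statement is false if $-110$ is replaced by $+6$.

In particular, $2.16\cdot10^{17}$ can be replaced by $322$ in [1, Theorem 1.1].

**Theorem 2.** Let $n\ge80$.

**(a)** Let $3\le k\le\ell$ and $k+\ell\le n$, and put $t=\lceil (n-2)/(\ell-2)\rceil$. The unique extremal graph for $C_k\cup C_\ell$ is $K_2\vee H(k+\ell-3,k-2)$ if
$$(t-1)(\ell-k)\le \ell-1\quad\text{and}\quad n\le \ell+1+t(k-2). \tag{$*$}$$
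Otherwise it is $K_2\vee H(\ell-2,\ell-2)$.

**(b)** For $5\le\ell\le n$, the unique extremal graph for $C_\ell$ is $K_2\vee H(\ell-3-r,r)$, where $r=\min\{\lfloor(\ell-3)/2\rfloor,\ n-\ell+1\}$.

Condition $(*)$ always holds when $k=\ell$. So [1, Theorem 1.2] holds for **all $n\ge80$ and all $3\le\ell\le n/2$**. Since $K_2\vee H(3,1)$ has no two disjoint cycles, [1, Corollary 1.1] also holds for $n\ge80$. In (b) the graphs are those found by Zhang, and the range of $n$ is new.

The other 2-regular graphs are covered by known results:

* $C_3$, by Nosal's inequality [5] and Euler's formula;
* $C_4$, by [4, 6];
* graphs with at least three cycles or more than $n$ vertices, by [3], since $K_2\vee P_{n-2}$ does not contain them.

Thus the problem is now solved for every 2-regular forbidden graph and every $n\ge80$. We do not treat $n<80$.

Both theorems rest on the following result, which needs no extremality assumption and no relation between $\rho$ and $n$.

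**Theorem 3.** Let $G$ be a planar graph with $\rho(G)\ge13$. Let $u,v$ be two vertices with the largest entries in a nonnegative eigenvector for $\rho(G)$. Let $S$ be the set of other vertices that are not adjacent to both $u$ and $v$. Form $G^*$ by deleting all edges that meet $S$ and joining every vertex of $S$ to $u$ and $v$. If $S\ne\emptyset$, then $\rho(G^*)>\rho(G)$.

This operation is used in [1, 8], following [7]. Those proofs first show that all other eigenvector entries are small, and the large thresholds come from that step. We avoid it by bounding a weighted average of the entries on $S$, using an orientation of the edges.

## 2. Preliminaries

Let $J$ have maximum degree at most 2, and let $z>2$. Put
$$\Phi_z(J)=\mathbf 1^{T}(zI-A(J))^{-1}\mathbf 1 .$$
The matrix $(zI-A(J))^{-1}=\sum_{i\ge0}A(J)^i/z^{i+1}$ is nonnegative. Its row sums are at most $1/(z-2)$, with equality when $J$ is a cycle. The function $\Phi_z$ is additive over components and decreasing in $z$, and $\Phi_z(K_1)=1/z$. Walk generating functions of this kind are also used in [10].

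Write $E_0=2K_1$ and $E_1=K_2$.

**Lemma 4.** If $|J|\ge3$ and $\varepsilon\in\{0,1\}$, then $\rho(E_\varepsilon\vee J)-z$ has the same sign as $2\Phi_z(J)-z+\varepsilon$.

*Proof.* We have $z_0=\rho(E_\varepsilon\vee J)\ge\sqrt6>2$. Scale the Perron vector so that both entries on $E_\varepsilon$ are $1/2$. Its restriction to $J$ is then $(z_0I-A(J))^{-1}\mathbf 1$. The eigenvalue equation on $E_\varepsilon$ gives $2\Phi_{z_0}(J)-z_0+\varepsilon=0$. The function $2\Phi_z(J)-z+\varepsilon$ is strictly decreasing in $z$. ∎

**Lemma 5.** Write $z=q+q^{-1}$ with $0<q<1$. Then
$$\Phi_z(P_j)=\frac1{z-2}\Big(j-\frac{2q}{1-q}\,\psi(j)\Big),\qquad\text{where}\quad \psi(j)=\frac{1-q^j}{1+q^{j+1}} .$$

*Proof.* The numbers
$$y_i=\frac1{z-2}\Big(1-\frac{q^i+q^{j+1-i}}{1+q^{j+1}}\Big)$$
satisfy $y_0=y_{j+1}=0$ and $zy_i-y_{i-1}-y_{i+1}=1$. Sum them over $1\le i\le j$. ∎

Note that $\psi$ is increasing, $\psi(0)=0$ and $\psi(j)<1$.

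### Notation

Let $G$ be a plane graph of order $n$ with $\rho=\rho(G)\ge13$, and let $x$ be a nonnegative eigenvector for $\rho$. Write $x(X)=\sum_{w\in X}x_w$.

Let $u,v$ carry the two largest entries $a\ge b$, and call them the *hubs*. Normalize so that $a+b=1$. Every vertex other than $u$ then has entry at most $b\le1/2$. Put $\varepsilon=1$ if $uv$ is an edge and $\varepsilon=0$ otherwise.

Let $R$ be the common neighbourhood of the hubs, and put
$$S=V(G)\setminus(R\cup\{u,v\}),\qquad s=|S|,\qquad \tau=\frac1{\rho-2},\qquad \Phi=\Phi_\rho .$$
For $w\in S$, let $c(w)\in\{0,1\}$ be the number of hubs adjacent to $w$, and let $d(w)$ be the number of neighbours of $w$ in $R$. We omit the argument $w$ inside sums.

Since $G$ contains no $K_{3,3}$, we have $d(w)\le2$, and $G[R]$ has maximum degree at most 2. A cycle in $G[R]$ together with a $u$–$v$ path avoiding it would give a $K_5$-minor. Hence
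$$G[R]\text{ is a linear forest, or }G[R]\text{ is a cycle and }\varepsilon=0. \tag{1}$$

For $r\in R$, let $f_r$ be the sum of the entries on the neighbours of $r$ in $S$. The eigenvalue equations on $R$ say that $(\rho I-A(G[R]))\,x|_R=\mathbf 1+f$. With $y=(\rho I-A(G[R]))^{-1}f\ge0$, we obtain
$$x_r\le\tau+y_r,\qquad x(R)=\Phi(G[R])+\sum_{r\in R}y_r,\qquad \sum_{r\in R}y_r\le\tau\sum_{w\in S}d\,x_w . \tag{2}$$

Adding the equations at the two hubs gives $\rho-\varepsilon=2x(R)+\sum_{w\in S}c\,x_w$. Therefore
$$\rho-\varepsilon\le2\Phi(G[R])+W,\qquad\text{where}\quad W=\sum_{w\in S}(c+2\tau d)\,x_w . \tag{3}$$

## 3. Proof of Theorem 3

Let $Z=\{w\in S: c(w)=1,\ d(w)=2\}$. The next lemma adapts the standard construction of orientations with bounded out-degrees [2].

**Lemma 6.** There are a matching $M$ in $G[S]$ and a set of *marked* edges $wr$, each with $w\in S$, $c(w)=1$ and $r\in R$, such that:

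1. Each vertex of $R$ meets at most four marked edges, and each vertex of $Z$ meets two.
2. There are at least $4|M|$ marked edges.
3. The edges that meet $S$ and are not in $M$ can be oriented so that all tails lie in $S$ and all out-degrees are at most 3.

Moreover, each component of $G[S]$ contains at most two vertices of $Z$.

*Proof.* For $X\subseteq S$, put $e^*(X)=e(G[X])+\sum_{w\in X}(c+d)$. This counts the edges of $G[X\cup R\cup\{u,v\}]$ that meet $X$.

We partition $S$ into *cells*, with no edges between different cells. We then mark edges so that property 1 holds, together with the following property:

> (†) If $X$ is a nonempty subset of a cell $Q$, then $e^*(X)\le3|X|+1$. If equality holds, then at least four marked edges meet $Q$.

*Case $R=\emptyset$.* Take $S$ as the only cell and mark nothing. Euler's bound gives $e^*(X)\le3(|X|+2)-6=3|X|$.

*Case $R=\{r\}$.* Take $S$ as the only cell. Mark four of the edges $wr$ with $c(w)=1$, or all of them if there are fewer than four.

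The edges counted by $e^*(X)$, together with $ur$ and $vr$, form a plane graph on $|X|+3$ vertices. So $e^*(X)\le3|X|+1$. If equality holds, this graph is a triangulation without the edge $uv$. Each of $ur$ and $vr$ then lies in two triangles whose third vertices are in $X$. These four vertices are distinct, since no vertex of $S$ is adjacent to both hubs. Thus four edges were marked.

In these two cases $Z=\emptyset$.

*Case $|R|\ge2$.* The edges between the hubs and $R$ form a plane $K_{2,|R|}$. Each of its faces is bounded by a 4-cycle, and each vertex of $R$ lies on two faces. The vertices of $S$ in one face form a cell.

Consider a face $\Omega$ with boundary $urvr'$ and cell $Q$. For each hub $h$, at most one vertex of $Q$ is adjacent to all of $h,r,r'$. Indeed, two such vertices and a new vertex drawn outside $\Omega$ would give a plane $K_{3,3}$. In particular $|Q\cap Z|\le2$, which proves the last assertion of the lemma.

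For each of the four boundary edges $hr''$, where $h$ is a hub and $r''\in\{r,r'\}$, do the following. If $h$ and $r''$ have a common neighbour in $Q$, choose one such neighbour $w$, from $Z$ if possible, and mark $wr''$. Different boundary edges give different marked edges, and property 1 holds.

Now take the edges counted by $e^*(X)$, the boundary of $\Omega$, and an edge $uv$ drawn outside $\Omega$. They form a plane graph on $|X|+4$ vertices, so $e^*(X)+5\le3|X|+6$. If equality holds, this graph is a triangulation. Each boundary edge then lies on a triangular face inside $\Omega$, whose third vertex is in $X$. So four marked edges meet $Q$. This proves (†).

It remains to orient the edges. Orient every edge with exactly one end in $S$ away from $S$. Give each $w\in S$ exactly $3-c(w)-d(w)\ge0$ slots. For a cell $Q$, let $\delta_Q=1$ if at least four marked edges meet $Q$, and $\delta_Q=0$ otherwise.

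By (†), the ends of any $j$ edges of $G[Q]$ have at least $j-\delta_Q$ slots in total. By the defect form of Hall's theorem, all but at most $\delta_Q$ edges of $G[Q]$ can be assigned to distinct slots at their ends. Orient each assigned edge away from its slot, and put the unassigned edges in $M$. Each cell contains at most $\delta_Q$ edges of $M$. Hence $M$ is a matching, and properties 2 and 3 hold. ∎

Let $\Gamma^+(w)$ be the out-neighbourhood of $w\in S$. At most $3-c(w)-d(w)$ of its vertices lie in $S$. Summing the eigenvalue equations over $S$ therefore gives
$$\sum_{w\in S}(\rho-3+c+d)\,x_w\le\sum_{w\in S}x(\Gamma^+(w))+\sum_{ww'\in M}(x_w+x_{w'}). \tag{4}$$

**Lemma 7.** If $s>0$, then $W<2s/\rho$.

*Proof.* Let $\mu(w)\le2$ be the number of marked edges at $w\in S$. By (2),
$$x(\Gamma^+(w))\le a+(2-\mu(w))\,b+\mu(w)\tau+\sum_{r:\ wr\text{ marked}}y_r .$$
By property 1 and (2), the last terms sum over $w\in S$ to at most $4\tau\sum_{w\in S} d\,x_w$. By property 2, the sum over $M$ in (4) is at most $2b|M|\le\frac b2\sum_{w\in S}\mu(w)$. Since $a+b=1$, $b\le\frac12$ and $\tau\le\frac1{11}$, we get
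$$\begin{aligned}
\sum_{w\in S}(\rho-3+c+d-4\tau d)\,x_w
&\le\sum_{w\in S}\Big(1+\big(1-\tfrac{\mu}{2}\big)b+\mu\tau\Big)\\
&\le\sum_{w\in S}\Big(\tfrac32-\tfrac7{44}\mu\Big)
\le\tfrac32s-\tfrac{14}{44}|Z| .
\end{aligned}\tag{5}$$

We compare the left side with $\frac34\rho W$. Since $\rho\tau=1+2\tau$,
$$\tfrac34\rho(c+2\tau d)-(\rho-3+c+d-4\tau d)=\big(\tfrac34c-1\big)\rho+3-c+d\big(\tfrac12+7\tau\big).$$
This expression decreases in $\rho$. At $\rho=13$ it equals $\frac{45}{44}$ for $(c,d)=(1,2)$, and it is at most $-\frac5{44}$ for the other five pairs. Hence (5) gives
$$\tfrac34\rho W\le\tfrac32s+\tfrac1{44}\big(45\,x(Z)-14|Z|-5\,x(S\setminus Z)\big). \tag{6}$$

The neighbours outside $S$ of a vertex of $Z$ have total weight at most $a+2b\le\frac32$. By Lemma 6, a vertex of $Z$ has at most one neighbour in $Z$, and a vertex of $S\setminus Z$ has at most two. Summing the eigenvalue equations over $Z$ yields
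$$12\,x(Z)\le(\rho-1)\,x(Z)\le\tfrac32|Z|+2\,x(S\setminus Z).$$
Multiply this by $\frac94$ and add the inequality $18\,x(Z)\le9|Z|$. The result is
$$45\,x(Z)\le\tfrac{99}8|Z|+\tfrac92\,x(S\setminus Z).$$
So (6) gives $W<2s/\rho$, unless $Z=\emptyset$ and $x(S)=0$. In that case $W=0$. ∎

*Proof of Theorem 3.* We have $G^*=E_\varepsilon\vee(G[R]\cup sK_1)$. By (3) and Lemma 7,
$$\rho-\varepsilon<2\Phi(G[R])+2s/\rho=2\Phi(G[R]\cup sK_1). \tag{7}$$
Lemma 4 now gives $\rho(G^*)>\rho$. ∎

## 4. Proof of Theorem 1

We first show that $R$ is large. The proof sums eigenvalue equations over the vertices with the largest entries; similar estimates appear in [3].

**Lemma 8.** Let $n\ge147$ and $\lambda=\sqrt{2n-4}$. If $\rho\ge\lambda$, then $|R|>n-\sqrt{8n}-107$.

*Proof.* We have $\rho\ge\lambda>17$. List the entries as $x_1\ge x_2\ge\dots\ge x_n$, and put
$$T=\sum_{i\ge3}x_i,\qquad D=2T-\rho+1,\qquad \sigma=x_3+x_4.$$

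The degrees of any $j\ge3$ vertices sum to at most $2(3j-6)+(2n-4)$, which is less than $2(n-1)+6(j-2)$. Also, each degree is at most $n-1$. Summation by parts gives
$$\rho(1+T)=\sum_{w}\deg(w)\,x_w\le n-1+6T.$$
Since $2(n-1)\le\rho^2+2$, we get $2T(\rho-6)\le\rho^2-2\rho+2$. Thus
$$D\le5+\frac{26}{\rho-6}<7.37 .$$

The equation at $u$ gives $(\rho+1)x_1\le1+T$, so $x_1\le\frac12+\frac{D}{2(\rho+1)}$.

Let $X$ consist of the first four vertices, and let $\deg_X(w)$ be the number of neighbours of $w$ in $X$. Apply Euler's bound to the bipartite graph between $X$ and the outside vertices with $\deg_X\ge3$. It gives $\sum_{w\notin X}\max\{\deg_X(w)-2,0\}\le4$. Summing the eigenvalue equations over $X$, we obtain
$$\rho(1+\sigma)\le3(1+\sigma)+2(T-\sigma)+4x_5 .$$
As $4x_5\le2\sigma$, this gives $\sigma\le(D+2)/(\rho-3)$.

Put $\theta=x_1+x_3+x_4$. Using $\rho>17$, we conclude that
$$\theta\le\frac12+\frac{3.685+9.37\cdot\frac{17}{14}}{\rho}<\frac12+\frac{15.07}{\rho},$$
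and hence
$$\frac{\rho+2}{\rho-1}\,\theta\le\frac12+\frac{\frac{51}{32}+\frac{19}{16}\cdot15.07}{\rho}<\frac12+\frac{39}{2\lambda}. \tag{8}$$

No set $\Gamma^+(w)$ contains both hubs, so $x(\Gamma^+(w))\le\theta$. Since $M$ is a matching, (4) gives
$$\sum_{w\in S}(\rho-4+c+d)\,x_w\le s\theta.$$
Each of the six pairs $(c,d)$ satisfies
$$c(\rho-2)+2d\le\frac{\rho+2}{\rho-1}(\rho-4+c+d).$$
Hence (8) gives $(\rho-2)W\le s\big(\frac12+\frac{39}{2\lambda}\big)$.

Now use (3), together with $\Phi(G[R])\le\tau|R|$ and $2|R|=\lambda^2-2s$:
$$(\lambda-1)(\lambda-2)\le(\rho-\varepsilon)(\rho-2)\le\lambda^2-s\Big(\frac32-\frac{39}{2\lambda}\Big).$$
Therefore
$$s\le\frac{2\lambda(3\lambda-2)}{3(\lambda-13)}=2\lambda+\frac23\Big(37+\frac{481}{\lambda-13}\Big)<\sqrt{8n}+105 .$$
Since $|R|=n-2-s$, the lemma follows. ∎

*Proof of Theorem 1.* Members of $\mathcal F$ have at least three vertices, so the hypothesis forces $n\ge148$. Let $G$ be extremal. Since $K_{2,n-2}$ is $\mathcal F$-free, $\rho\ge\sqrt{2n-4}$. Lemma 8 gives $|R|>|F|$ for all $F\in\mathcal F$. By (1), it suffices to show that $S=\emptyset$. Suppose not.

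If $G[R]$ is a linear forest, then $G^*$ is planar, and $\rho(G^*)>\rho$ by Theorem 3. So $G^*$ contains some $F\in\mathcal F$. Replace the vertices of this copy that lie in $S$ by unused vertices of $R$. This gives a copy of $F$ in $G$, a contradiction.

If $G[R]$ is a cycle, then $\varepsilon=0$, and (7) gives $\rho<2N\tau=2\Phi(C_N)$. By Lemma 4, the planar graph $2K_1\vee C_N$ has larger spectral radius than $G$, so it contains some $F\in\mathcal F$. This copy uses fewer than $|R|$ vertices of $C_N$. They induce a linear forest, which embeds in the cycle $G[R]$. Again $F\subseteq G$, a contradiction.

*Sharpness.* Let $n\ge80$, $\lambda=\sqrt{2n-4}$, $j=\lfloor2\lambda-\frac{10}3\rfloor$ and $m=N-j$. Let $\mathcal F$ consist of the two graphs obtained by adding one edge to $K_{2,m+1}$. Neither is bipartite, and both have order
$$n-j+1<n-2\lambda+\tfrac{16}3<n-\sqrt{8n}+6.$$
The only $\mathcal F$-free graph of order $n$ that contains $K_{2,n-2}$ is $K_{2,n-2}$ itself, which has spectral radius $\lambda$.

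Let $G_0$ be $K_2\vee P_m$ with $j$ pendant vertices attached to one vertex of the $K_2$. It is planar. It is also $\mathcal F$-free, because no two vertices have $m+1$ common neighbours.

Define a vector $\xi$ to be $\frac12$ on the $K_2$, $(\lambda I-A(P_m))^{-1}\mathbf 1$ on the path, and $\frac1{2\lambda}$ on the pendant vertices. Since $\lambda>12$, Lemma 5 gives $\Phi_\lambda(P_m)>(m-\frac12)/(\lambda-2)$. Hence
$$\xi^T(A(G_0)-\lambda I)\,\xi=\frac{1-\lambda}2+\Phi_\lambda(P_m)+\frac j{4\lambda}
>\frac{3\lambda-3-j\left(\frac32+\frac1\lambda\right)}{2(\lambda-2)}>0 .$$
So $\rho(G_0)>\lambda$, and no extremal graph contains $K_{2,n-2}$. ∎

## 5. Proof of Theorem 2

Let $F$ be $C_k\cup C_\ell$ or $C_\ell$, as in the theorem, and let $G$ be extremal for $F$. The graph $K_2\vee NK_1$ is $F$-free, so
$$\rho(\rho-1)\ge2N\ge156.$$
Thus $\rho\ge13$, and Sections 2 and 3 apply.

For a linear forest $L$, let $n_1\ge n_2\ge\cdots$ be the orders of its components, padded with zeros. The following statements hold for both $2K_1\vee L$ and $K_2\vee L$.

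* The join contains $C_k\cup C_\ell$ if and only if $L\supseteq P_{k-1}\cup P_{\ell-1}$, because each cycle must use exactly one hub.
* The join contains $C_\ell$, where $\ell\ge5$, if and only if $n_1+n_2\ge\ell-2$. Indeed, deleting the hubs from a cycle leaves at most two paths. Conversely, two disjoint nonempty paths of total order $\ell-2$ form a $C_\ell$ with the hubs.

Call $L$ *admissible* if these joins are $F$-free.

### Step 1: $G=K_2\vee L$ for a linear forest $L$

Let $L_0=G[R]$, with one edge deleted if $G[R]$ is a cycle. Then $L_0$ is admissible. In the cycle case we have $\varepsilon=0$, and Lemma 5 gives $2\Phi(G[R])-2\Phi(L_0)<1$. So in all cases (3) gives
$$\rho-1\le2\Phi(L_0)+W, \tag{9}$$
with strict inequality if $\varepsilon=0$.

Put $L=L_0\cup sK_1$. By Lemmas 4 and 7, $\rho(K_2\vee L)>\rho$ unless $s=0$ and $\varepsilon=1$, in which case $G=K_2\vee L$. It therefore suffices to show that $L$ is admissible. For two cycles this is clear, since isolated vertices cannot create $P_{k-1}\cup P_{\ell-1}$.

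Let $F=C_\ell$, and suppose that $L$ is not admissible. Adding isolated vertices to $L_0$ has raised $n_1+n_2$ to at least $\ell-2\ge3$. Hence $s\ge1$, and $L_0$ is a single path $r_1\cdots r_m$ with $m=\ell-3\ge2$.

No $w\in S$ is adjacent both to a hub $h$ and to some $r_i$. Otherwise, reverse the path if necessary so that $i\ge2$, and let $h'$ be the other hub. Then
$$w\,h\,r_1\cdots r_{i-1}\,h'\,r_m\cdots r_i\,w$$
is an $\ell$-cycle in $G$.

So no edge is marked, and $M=\emptyset$. Since $c(w)d(w)=0$, we also have $c+2\tau d\le\tau(\rho-3+c+d)$ on $S$. Thus (4) gives $W\le\frac32\tau s$. We claim that
$$2\tau+W<2(s+1)/\rho .$$
For $s\ge2$, this follows from
$$\frac{2+\frac32s}{2s+2}\le\frac56<\frac{11}{13}\le\frac{\rho-2}{\rho}.$$
If $S=\{w\}$, then the neighbourhood of $w$ is either one hub or at most two vertices of $R$. So $W\le x_w\le1/\rho$, and the claim follows from $2\tau<3/\rho$.

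Lemma 5 gives $\Phi(P_m)\le\Phi(P_{m-1})+\tau$. By (9) and the claim,
$$\rho-1<2\Phi\big(P_{m-1}\cup(s+1)K_1\big).$$
This forest has $N$ vertices and is admissible, so Lemma 4 contradicts the extremality of $G$. This completes Step 1.

### Step 2: comparing linear forests

Write $\rho=q+q^{-1}$ with $0<q<1$. Since $\rho\ge13$ and $q^{-2}=(\rho-q)^2>\rho(\rho-1)\ge2N$, we have
$$q<0.08,\qquad Nq^2<\tfrac12 . \tag{10}$$
By Lemmas 4 and 5, the forest $L$ minimizes
$$\Psi(L)=\sum_i\psi(n_i)$$
among the admissible $N$-vertex linear forests. For $j\ge0$,
$$q^j\le1-\psi(j)=\frac{(1+q)q^j}{1+q^{j+1}}\le(1+q)q^j . \tag{11}$$

For $j\ge1$, put $\Delta(j)=\psi(j)-\psi(j-1)$. By (10) and (11), $\Delta(j)>0.9q^{j-1}$ and $\Delta(j+1)<0.1q^{j-1}$. In particular,
$$\Delta(j)>2\Delta(j+1)>0. \tag{12}$$

Say that one $N$-vertex linear forest *majorizes* another if, for every $i$, its $i$ largest components have total order at least that of the other's. By (12), $\psi$ is strictly concave. So a forest that majorizes a different forest has strictly smaller $\Psi$. The corresponding monotonicity of the spectral radius is due to Zhang [10, Lemma 1.1].

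### Step 3: proof of (a)

Put $p=\ell-2$ and $r=k-2$. Then $1\le r\le p$, $N\ge p+r+2$ and $t=\lceil N/p\rceil\ge2$. A linear forest is admissible exactly when
$$n_1\le p,\qquad\text{or}\qquad n_1\le p+r+1\ \text{ and }\ n_2\le r .$$
Forests of these two types are majorized by the admissible forests $L_1=H(p,p)$ and $L_2=H(p+r+1,r)$, respectively. Hence $L\in\{L_1,L_2\}$.

The $i$ largest components have total order $\min\{N,ip\}$ in $L_1$, and $\min\{N,p+1+ir\}$ in $L_2$. The forest $L_1$ has $t$ components. Condition $(*)$ reads
$$(t-1)(p-r)\le p+1\quad\text{and}\quad N\le p+1+tr .$$
If it holds, then $L_2$ majorizes $L_1$, so $L=L_2$.

Suppose that $(*)$ fails. Then $p>r$. We show that $\Psi(L_1)<\Psi(L_2)$.

*Case 1: $N>p+1+tr$.* Then $L_2$ has $t'\ge t+1$ components.

If $r\ge2$, at most one of these components has order 1. By (10) and (11),
$$\Psi(L_2)\ge t'-(1+q)\big(q+\tfrac12Nq^2\big)>t'-1\ge t>\Psi(L_1).$$

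If $r=1$, then $L_2=P_{p+2}\cup jK_1$ with $j=N-p-2\ge t$. Thus
$$\Psi(L_2)>\psi(p)+0.9j,\qquad \Psi(L_1)<\psi(p)+t-1.$$
If $j\le10$, then $0.9j\ge j-1\ge t-1$. If $j>10$, then $p\ge2$ gives $t-1<N/p\le2+j/2<0.9j$. In both cases $\Psi(L_1)<\Psi(L_2)$.

*Case 2: $N\le p+1+tr$ and $\delta:=(t-1)(p-r)-(p+1)\ge1$.* Since $p+1+(t-1)r<(t-1)p<N$, both forests have exactly $t$ components. The smallest component of $L_1$ has order $\alpha=N-(t-1)p$, and that of $L_2$ has order $\alpha+\delta$. By (11),
$$\Psi(L_2)-\Psi(L_1)>q^\alpha\big(1-(1+q)\,t\,q^\delta\big).$$

If $\delta\ge2$, then $tq^\delta\le Nq^2<\frac12$.

If $\delta=1$, then $t-1\le p+2$, so $N\ge(t-1)p+1\ge(t-2)^2$. Hence $tq\le2q+q\sqrt N<0.87$.

In both cases $(1+q)\,t\,q^\delta<1$, so $\Psi(L_1)<\Psi(L_2)$. This proves (a).

### Step 4: proof of (b)

Put $m=\ell-3$ and $j=N-m=n-\ell+1\ge1$. Admissibility means $n_1+n_2\le m$. Let $r$ be the order of the second largest component of $L$, so that $1\le r\le\lfloor m/2\rfloor$. The admissible forest $H(m-r,r)$ majorizes $L$, so $L=H(m-r,r)$.

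If $r>j$, then $L=P_{m-r}\cup P_r\cup P_j$. This is majorized by the different admissible forest $P_{m-j}\cup2P_j$, a contradiction.

Suppose that $r<\min\{\lfloor m/2\rfloor,j\}$. Then $L$ has at least four components. The second and third have order $r$, and the last has order $\beta\le r$. As in [10, Lemma 1.2], move one vertex from the first component to the second, and one from the last component to the third. The new forest is admissible, because $m-r-1\ge r+1$. By (12), $\Psi$ changes by
$$2\Delta(r+1)-\Delta(m-r)-\Delta(\beta)<0,$$
a contradiction.

Hence $r=\min\{\lfloor m/2\rfloor,j\}$, which proves (b). ∎
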